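\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\def\qed{\hskip 1.3em\hfill\rule{6pt}{6pt}}
\newenvironment{proof}{\noindent{\it Proof.}}{\qed\vspace*{2ex}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\ve{\varepsilon}

\begin{document}

\title{Stability and Tur\'an numbers of expanded cliques\\ via random symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\geq r\geq 2$, and let $F$ be an $r$-graph with at most $m$ vertices, or with $m+1$ vertices including one of degree $1$. Brandt, Irwin and Jiang studied $H^F_{m+1}$, the expanded $(m+1)$-clique with an embedded $F$. They proved that for large $n$ its Tur\'an number is the size of the balanced complete $m$-partite $r$-graph, provided that the Lagrangian density of $F$ is below $[m]_r/m^r$, or equals this value and a stability condition holds. We give a short, self-contained proof of the full theorem. Stability follows from a random symmetrization and one application of the Cauchy--Schwarz inequality. The exact result follows by examining one random transversal.
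\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph $H$ (an $r$-graph), the Tur\'an number $ex(n,H)$ is the largest size of an $n$-vertex $r$-graph with no copy of $H$. When $r\geq 3$ its exact value is rarely known. Brandt, Irwin and Jiang \cite{BIJ} determined it, for large $n$, for a broad class of $r$-graphs described by a condition on Lagrangians. In this paper we give a short proof of their main theorem, and of the two theorems from which they derive it. We quote nothing beyond the inequalities of Maclaurin, Markov and Cauchy--Schwarz.

Symmetrization turns a hypergraph into a structured one, and the difficulty in earlier proofs lies in carrying that structure back to the original hypergraph. We avoid this step. When the direction of each symmetrization is chosen at random with the right bias, all clique counts are preserved in expectation. The end of the process therefore tells us the clique counts of the original hypergraph, and two of these counts suffice to find its parts.

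\section{History}

\subsection{Expanded cliques and related hypergraphs}

Mubayi \cite{mubayi} found the Tur\'an density of expanded cliques, and Pikhurko \cite{P13} found their Tur\'an numbers for large $n$. Mubayi and Pikhurko \cite{MP} settled the case of generalized fans. Sidorenko \cite{sidorenko} and Keevash \cite{keevash} obtained density results for expanded cliques with an embedded hypergraph. Exact versions were proved in \cite{BIJ} and, for two large families, independently by Norin and Yepremyan \cite{NY}.

\subsection{Earlier proofs}

The stability proof in \cite{BIJ} follows Pikhurko \cite{P08}. It alternates symmetrization with the deletion of vertices of low degree, and then undoes the process step by step. Exactness comes from comparing bad and missing edges in an optimal partition. Norin and Yepremyan \cite{NY} combine several notions of local and weighted stability with the hypergraph removal lemma.

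The simplest earlier approach that we know is due to Liu, Mubayi and Reiher \cite{LMR}, with refinements by Hou, Liu and Zhao \cite{HLZ} and by Chen and Liu \cite{CL}. It rests on {\it vertex-extendability}: if the minimum degree is large and $G-v$ is $m$-partite, then so is $G$. One general theorem combines this property with symmetrization to give stability for a family such as $\cK^F_{m+1}$ below. A second one handles a single forbidden hypergraph by restoring vertices one at a time. Vertex-extendability itself must be verified separately. Our proof needs neither general theorem, and its stability part uses no minimum degree condition and no extension argument.

\subsection{Sources of the ideas}

Shifting weight between nonadjacent vertices is the Motzkin--Straus \cite{MS} form of Zykov's symmetrization. Bollob\'as \cite{bollobas} symmetrized linear combinations of clique counts, and random shifts that preserve means are standard in dependent rounding \cite{srinivasan}. The closest precedent we know for Lemma \ref{random} is due to Zhang \cite{zhang}, who writes a weighted graph's parameters as averages over its two symmetrizations on the way to a stability version of a weighted Mantel theorem.

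Our use of Cauchy--Schwarz is that of Moon and Moser \cite{MM}. Liu \cite{liu} found the parts of a dense cancellative $3$-graph as neighborhoods of pairs, and used clique counts to prove Mubayi's stability theorem. Section \ref{reduction} is a version of the reduction in \cite[Section 7]{BIJ}. The two claims in Section \ref{exactness} have counterparts in \cite{BIJ,NY,LMR}; the saving there comes from proving Claim 2 by a first moment computation. The closing vertex deletion argument goes back to Simonovits \cite{simonovits}.

\section{The problem on $\cK^F_{m+1}$ and $H^F_{m+1}$}

Throughout, we fix integers $m\geq r\geq 2$ and an $r$-graph $F$ such that
\begin{equation}\label{F}
n(F)\leq m, \quad\mbox{or}\quad n(F)=m+1 \mbox{ and $F$ has a vertex of degree $1$},
\end{equation}
where $n(F)$ is the number of vertices of $F$.\footnote{The range $m\geq r\geq 2$ is implicit in the main theorem of \cite{BIJ} and explicit in Theorem 8.2 there. If $2\leq m<r$, then $F$ is a single edge or has no edges. The formula for $ex(n,H^F_{m+1})$ is trivial in the first case and false in the second.}

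Two distinct vertices of an $r$-graph $G$ are {\it adjacent} if they lie in a common edge. A {\it clique} of $G$ is a set of pairwise adjacent vertices. The family $\cK=\cK^F_{m+1}$ consists of the $r$-graphs having an $(m+1)$-clique that spans a copy of $F$. Thus $G$ is $\cK$-free exactly when it has no such clique.

To form $H=H^F_{m+1}$, place $F$ inside a set $C$ of $m+1$ vertices. Then extend each pair of $C$ that lies in no edge of $F$ to an edge, using $r-2$ new vertices private to that pair. Note that $H\in\cK$.

\section{Notation and definitions}

We identify an $r$-graph $G$ with its edge set. We write $G[S]$ for the subgraph induced by $S$, $\delta(G)$ for the minimum degree, and $\cL_G(v)=\{e\setminus\{v\}: v\in e\in G\}$ for the link of $v$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. Asymptotic notation refers to a sequence of $r$-graphs whose order $n$ tends to infinity, and {\it whp} means with probability $1-o(1)$. Put
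$$\alpha=\frac{[m]_r}{m^r}=\frac{r!}{m^r}\binom{m}{r}\qquad\mbox{and}\qquad b=\binom{m-1}{r-1}.$$

A set is {\it independent} if no two of its vertices are adjacent, and $G$ is {\it $m$-partite} if $V(G)$ is a union of $m$ independent sets. Such a $G$ has no $(m+1)$-clique, so it is $H$-free. For $n\geq m$, the unique largest $m$-partite $r$-graph of order $n$ is the complete one with parts as equal as possible, denoted by $T_r(n,m)$. Indeed, if two parts of a nonempty complete $m$-partite $r$-graph differ in size by at least two, then moving a vertex from the larger to the smaller gains edges.

A set is {\it complete} in $G$ if all its $r$-subsets are edges. Since $m\geq r$, a complete $m$-set is a clique. The degree condition in \eqref{F} enters only through the following fact.

\begin{observation}\label{plus}
If $Q$ is a complete $m$-set in $G$, $v\notin Q$, and some edge $e$ of $G[Q+v]$ contains $v$, then $F\subseteq G[Q+v]$.
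\end{observation}
\begin{proof}
If $n(F)\leq m$, embed $F$ in $Q$. Otherwise take a bijection from $V(F)$ to $Q+v$ that sends a vertex of degree $1$ to $v$ and its edge to $e$. All other edges land in $Q$.
\end{proof}

\section{Lagrangians and random symmetrization}

A {\it weighting} of $G$ is a vector $x=(x_v)_{v\in V(G)}$ of nonnegative reals with sum $1$. Write
$$x(A)=\prod_{v\in A}x_v\qquad\mbox{and}\qquad p_G(x)=r!\sum_{e\in G}x(e).$$
The {\it Lagrangian} of $G$ is the maximum of $p_G(x)$ over all weightings. The {\it Lagrangian density} $\pi_\lambda(F)$ is the supremum of the Lagrangians of $F$-free $r$-graphs.

\begin{lemma}\label{maclaurin}
Let $x$ be a weighting of an $r$-graph $L$ with at most $m$ vertices. Then $p_L(x)\leq\alpha$. Moreover, for every $\ve>0$ there is $\eta=\eta(\ve,m,r)>0$ such that if $p_L(x)>\alpha-\eta$, then $L$ is the complete $r$-graph on $m$ vertices and every weight is within $\ve$ of $1/m$.
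\end{lemma}
\begin{proof}
By Maclaurin's inequality \cite[Theorem 52]{HLP}, the $r$th elementary symmetric function of $m$ nonnegative reals with sum $1$ is at most $\binom{m}{r}m^{-r}$, with equality only if they all equal $1/m$. So $p_L(x)\leq\alpha$, with equality only for the uniformly weighted complete $r$-graph on $m$ vertices. The rest follows by compactness, as there are finitely many choices of $L$.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{random} {\bf (Random symmetrization)}
Every $r$-graph $G$ of order $n$ has a random weighting $y$ whose support is always a clique and which satisfies $\bE\, y(A)=n^{-|A|}$ for every clique $A$ of $G$.
\end{lemma}
\begin{proof}
Start with all weights equal to $1/n$. While there are two nonadjacent vertices $u,v$ of positive weight, replace $(y_u,y_v)$ by $(y_u+y_v,0)$ with probability $y_u/(y_u+y_v)$, and by $(0,y_u+y_v)$ otherwise. Each step shrinks the support, so after fewer than $n$ steps the support is a clique.

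Conditionally on the past, a step preserves the expectation of each weight. A clique $A$ contains at most one of $u$ and $v$, so at most one factor of $y(A)$ changes. Hence the step also preserves the expectation of $y(A)$.
\end{proof}

\section{Main results}

The following are Definition 6.1 and Theorems 6.2--6.4 of \cite{BIJ}, with uniqueness of the extremal graph added. Recall that $F$ satisfies \eqref{F}.

\begin{definition}
{\rm The family $\cK$ is {\it $m$-stable} if for each $\ve>0$ there are $\gamma>0$ and $n_0$ such that every $\cK$-free $r$-graph of order $n\geq n_0$ and size above $(\alpha-\gamma)\binom{n}{r}$ has an induced $m$-partite subgraph of order at least $(1-\ve)n$.}
\end{definition}

Equivalently, in every sequence of $\cK$-free $r$-graphs with $|G|\geq(\alpha-o(1))\binom{n}{r}$, one can make $G$ $m$-partite by deleting $o(n)$ vertices.

\begin{theorem}\label{stability} {\bf (Stability)}
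If $\pi_\lambda(F)<\alpha$, then $\cK$ is $m$-stable.
\end{theorem}

\begin{theorem}\label{exact} {\bf (Exactness)}
If $\cK$ is $m$-stable, then for all large $n$ the unique largest $H$-free $r$-graph of order $n$ is $T_r(n,m)$.
\end{theorem}

Together these two theorems give the main result.

\begin{theorem}\label{main} {\bf (Main Theorem)}
Suppose that $\pi_\lambda(F)<[m]_r/m^r$, or that $\pi_\lambda(F)=[m]_r/m^r$ and $\cK^F_{m+1}$ is $m$-stable. Then $ex(n,H^F_{m+1})=|T_r(n,m)|$ for all large $n$.
\end{theorem}

\section{Reduction from $H$-free graphs to $\cK$-free graphs}\label{reduction}

Let $h=n(H)$ and let $G$ be an $r$-graph of order $n$. Call a pair of distinct vertices {\it heavy} if it lies in more than $hn^{r-3}$ edges of $G$. Let $G'$ consist of the edges of $G$ in which every pair is heavy. Then
\begin{equation}\label{loss}
|G'|\geq |G|-hn^{r-1}.
\end{equation}

\begin{lemma}\label{embed}
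Let $C$ be an $(m+1)$-set with $F\subseteq G[C]$. Suppose that all pairs in $C$ are heavy, except possibly one pair, which equals $e\cap C$ for some $e\in G$. Then $H\subseteq G$. In particular, if $G$ is $H$-free, then $G'$ is $\cK$-free.
\end{lemma}
\begin{proof}
Three given vertices lie in at most $n^{r-3}$ common edges. So a heavy pair lies in an edge that avoids any $h$ prescribed other vertices. Fix a copy of $F$ in $C$, and treat in turn the pairs of $C$ that lie in none of its edges. If the exceptional pair is among them, treat it first and use $e$. For each other pair, choose an edge through it whose remaining vertices avoid $C$ and the edges chosen so far. This builds a copy of $H$. The last assertion holds because every pair in a clique of $G'$ is heavy.
\end{proof}

\section{Stability and the proof of Theorem \ref{stability}}

{\bf Proof of Theorem \ref{stability}:}
Let $G$ be $\cK$-free with $|G|\geq(\alpha-o(1))\binom{n}{r}$. Let $y$ be the random weighting from Lemma \ref{random} and let $S$ be its support. If $|S|>m$, then $G[S]$ is $F$-free, since $S$ is a clique and $n(F)\leq m+1$. In that case $p_G(y)\leq\pi_\lambda(F)<\alpha$. If $|S|\leq m$, then Lemma \ref{maclaurin} applies to $G[S]$. So $\alpha-p_G(y)$ is always nonnegative. As edges are cliques, its expectation is $\alpha-r!|G|/n^r=o(1)$. Markov's inequality and Lemma \ref{maclaurin} now show that
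\begin{equation}\label{end}
\mbox{whp $S$ is a complete $m$-set and $y_v=1/m+o(1)$ for all $v\in S$.}
\end{equation}

Let $\cQ$ be the family of complete $m$-sets of $G$, and let $\cR$ be the family of their $(m-1)$-subsets. All these sets are cliques, and the two sums below always lie in $[0,1]$. By Lemma \ref{random} and \eqref{end},
\begin{equation}\label{counts}
\frac{|\cQ|}{n^m}=\bE\sum_{Q\in\cQ}y(Q)=\frac{1+o(1)}{m^m},
\qquad
\frac{|\cR|}{n^{m-1}}=\bE\sum_{R\in\cR}y(R)=\frac{m+o(1)}{m^{m-1}}.
\end{equation}
For $R\in\cR$, let $N(R)=\{v: R+v\in\cQ\}$. Then $\sum_{R\in\cR}|N(R)|=m|\cQ|$, so the Cauchy--Schwarz inequality gives
$$\frac{1}{|\cQ|}\sum_{Q\in\cQ}\ \sum_{u\in Q}|N(Q-u)|
=\frac{1}{|\cQ|}\sum_{R\in\cR}|N(R)|^2
\geq\frac{m^2|\cQ|}{|\cR|}=(1-o(1))n.$$
Fix $Q\in\cQ$ with $\sum_{u\in Q}|N(Q-u)|\geq(1-o(1))n$. It remains to check that the $m$ sets $N(Q-u)$ are independent and pairwise disjoint.

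If $v,w\in N(R)$ were adjacent, then $R+v+w$ would be an $(m+1)$-clique, and it would span a copy of $F$ by Observation \ref{plus}. So every $N(R)$ is independent. Next let $u,u'\in Q$ be distinct. Each vertex of $N(Q-u')$ is adjacent to $u$, whereas $N(Q-u)$ is an independent set containing $u$. So these two sets are disjoint.
\qed

\section{Exactness from stability}\label{exactness}

We first treat $r$-graphs of large minimum degree. Note that every vertex of $T_r(n,m)$ has degree $(b+o(1))(n/m)^{r-1}$.

\begin{lemma}\label{degree}
Suppose that $\cK$ is $m$-stable. In any sequence of $H$-free $r$-graphs $G$ with $\delta(G)\geq(b-o(1))(n/m)^{r-1}$, all those of sufficiently large order are $m$-partite.
\end{lemma}
\begin{proof}
We have $|G|\geq n\delta(G)/r\geq(\alpha-o(1))n^r/r!$. By \eqref{loss}, Lemma \ref{embed} and stability, $G'$ becomes $m$-partite after deleting $o(n)$ vertices. Add these vertices to the parts arbitrarily to obtain a partition $V_1,\ldots,V_m$ of $V(G)$. Call a set {\it crossing} if it has at most one vertex in each part. Then $G'$ has at least $(\alpha-o(1))n^r/r!$ crossing edges. Apply Lemma \ref{maclaurin} to the complete $r$-graph on $m$ vertices with weights $|V_i|/n$. It shows that $|V_i|=(1+o(1))n/m$ for all $i$, and that only $o(n^r)$ crossing $r$-sets are missing from $G'$.

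Call a set {\it good} if it is a complete $m$-set in $G'$, that is, if it is a complete $m$-set in $G$ whose pairs are all heavy. Choose $z_i\in V_i$ uniformly and independently, and let $Z=\{z_1,\ldots,z_m\}$. A given crossing $j$-set lies in $Z$ with probability $(1+o(1))(m/n)^j$. Hence $Z$ is good whp. Define
$$U_i=\{v\in V(G):\ \bP(Z-z_i+v\mbox{ is good})\geq 2/3\}.$$
Conditioning on $z_i$ gives
\begin{equation}\label{few}
|V_i\setminus U_i|\leq 3|V_i|\cdot\bP(Z\mbox{ is not good})=o(n).
\end{equation}
The lemma follows from two claims, valid for large $n$.

\medskip

{\bf Claim 1.} Each $U_i$ is independent in $G$.

\medskip

{\it Proof of Claim 1.}
Suppose that $e\in G$ contains distinct $u,v\in U_i$. With probability at least $1/3-o(1)$, the set $R=Z-z_i$ avoids $e$ and both $R+u$ and $R+v$ are good. For such an $R$, the set $C=R+u+v$ spans a copy of $F$ by Observation \ref{plus}. All its pairs other than $\{u,v\}=e\cap C$ are heavy. So $H\subseteq G$ by Lemma \ref{embed}, a contradiction.
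\qed

\medskip

{\bf Claim 2.} Each vertex $v$ lies in some $U_i$.

\medskip

{\it Proof of Claim 2.}
All estimates below are uniform in $v$. Let $X$ be the set of $z\in Z-v$ for which $\{v,z\}$ is heavy, and let $Y$ be the number of members of $\cL_G(v)$ contained in $X$.

At most $hn^{r-2}$ members of $\cL_G(v)$ contain a vertex that does not form a heavy pair with $v$. By Claim 1, a member that is not crossing meets some $V_i\setminus U_i$, so by \eqref{few} there are $o(n^{r-1})$ of these. Every other member lies in $X$ with probability $(1+o(1))(m/n)^{r-1}$. The degree condition therefore gives
$$\bE\, Y\geq b-o(1).$$

Suppose that $Z$ is good. If $X=Z$, then $Y=0$, since otherwise Observation \ref{plus} and Lemma \ref{embed}, applied to $Z+v$, give a copy of $H$. If $X\neq Z$, then $Y\leq\binom{|X|}{r-1}\leq b$. Thus $Y\leq b$ in both cases. As $\binom{m-2}{r-1}<b$, equality requires that $|X|=m-1$ and that every $(r-1)$-subset of $X$ lies in $\cL_G(v)$, which makes $X+v$ good.

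Now $Y$ is a bounded integer-valued random variable, $Y\leq b$ whp, and $\bE\, Y\geq b-o(1)$. So $Y=b$ whp, and consequently
\begin{equation}\label{one}
\mbox{whp $|X|=m-1$ and $X+v$ is good.}
\end{equation}
Let $q_j=\bP(z_j\notin X)$, and choose $i$ with $q_i$ largest. By \eqref{one}, $q_i\geq 1/m-o(1)$. The event $z_j\notin X$ depends only on $z_j$, so for $j\neq i$ we have $q_iq_j\leq\bP(|X|\leq m-2)=o(1)$, and hence $q_j=o(1)$. By \eqref{one} again, whp $X=Z-z_i$ and $Z-z_i+v$ is good. Thus $v\in U_i$. This proves the claim and the lemma.
\end{proof}

{\bf Proof of Theorem \ref{exact}:}
Let $t(n)=|T_r(n,m)|$ and $g(n)=ex(n,H)-t(n)$. Since $T_r(n,m)$ is $H$-free, $g(n)$ is a nonnegative integer. The difference $t(n)-t(n-1)$ is the degree of a vertex in a largest part of $T_r(n,m)$. So by Lemma \ref{degree} there is $n_1\geq m$ such that every $H$-free $r$-graph of order $n>n_1$ and minimum degree at least $t(n)-t(n-1)$ is $m$-partite.

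Let $G$ be a largest $H$-free $r$-graph of order $n>n_1$. If $G$ is $m$-partite, then $G$ is a copy of $T_r(n,m)$ and $g(n)=0$. Otherwise $G$ has a vertex of degree less than $t(n)-t(n-1)$, and deleting it shows that $g(n)<g(n-1)$. It follows that $g(n)=0$ for all $n\geq n_1+g(n_1)$. For $n>n_1+g(n_1)$ the second case is then impossible, so $G$ is a copy of $T_r(n,m)$.
\qed

\medskip

This completes the proof of Theorem \ref{main}.

\end{document}
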